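# The dynamic slope condition holds everywhere for energy solutions of rate-independent droplet evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Kim and Požár proved that energy solutions of their droplet model satisfy the dynamic slope condition at $\mathcal H^{d-1}$-almost every point of the contact line. We prove it at every point and every time, for arbitrary absolutely continuous forcing $F(t)$. Near each moving point the solution is a local minimizer of the Alt–Caffarelli functional. Once the forcing has oscillated by an explicit factor, the solution is a global minimizer and forgets its initial state. For forcing that also depends on $x$, we prove a comparison principle, generic uniqueness, and monotonicity under monotone forcing. These results hold for all energy solutions, with no geometric hypothesis on the droplet.

## 1. Introduction

### 1.1 Setting

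Let $U\subset\mathbb R^d$, $d\ge2$, be a domain with compact nonempty $C^2$ boundary. Fix $\mu_+>0$ and $\mu_-\in(0,1)$, and put
$$Q_\pm=1\pm\mu_\pm,\qquad \sigma=\sqrt{Q_+/Q_-}.$$
For $v\in H^1(U)$ let $\Omega(v)=\{v>0\}$. Define
$$\mathcal J_Q(v)=\int_U|\nabla v|^2+Q|\Omega(v)|,\qquad \mathcal J=\mathcal J_1,\qquad \operatorname{Diss}(X,Y)=\mu_+|Y\setminus X|+\mu_-|X\setminus Y|.$$

A *datum* is a strictly positive $f\in C(\partial U)\cap H^{1/2}(\partial U)$. We write $f\prec g$ if $f\le g$ and $f\not\equiv g$ on each component of $\partial U$.

For $X\subset U$ of finite measure, $\mathcal M(X,f)$ is the set of minimizers of $\mathcal J(v)+\operatorname{Diss}(X,\Omega(v))$ among $v\in H^1(U)$ with trace $f$. A minimizer is determined by its positivity set, so we also write $\Omega(v)\in\mathcal M(X,f)$. A set $A$ is *$f$-stable* if $A\in\mathcal M(A,f)$.

A *forcing* is a path of data $F(t)$, $t\in[0,T]$, that is continuous in $C(\partial U)$ and absolutely continuous in $H^{1/2}(\partial U)$. It is *scalar* if each $F(t)$ is constant in $x$. This is the case studied in [FKP1].

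A measurable $u:[0,T]\to H^1(U)$, with $\Omega_t=\Omega(u(t))$, is an *energy solution* if for all $s\le t$
$$u(t)\in\mathcal M(\Omega_t,F(t)),\tag{S}$$
$$\mathcal J(u(t))+\operatorname{Diss}(\Omega_s,\Omega_t)\le\mathcal J(u(s))+2\int_s^t\langle\partial_nu(\tau),\dot F(\tau)\rangle_{\partial U}\,d\tau.\tag{E}$$
A *minimizing movements solution* is a limit, at every time, of piecewise constant interpolants of the scheme
$$v_k\in\mathcal M(\Omega(v_{k-1}),F(\tau_k))\tag{1}$$
along partitions $(\tau_k)$ whose mesh tends to zero. The partitions are uniform in [FKP1] and arbitrary in [CF].

### 1.2 Previous results

**Feldman, Kim and Požár** [FKP1, Theorems 1.4 and 4.3] consider the sets where the motion law fails:
$$\Gamma^+(u,t)=\{x\in\partial\Omega_t\cap U:\ V_n(t,x)>0,\ |p|^2<Q_+\text{ for some }p\in D_+u(t,x)\},$$
$$\Gamma^-(u,t)=\{x\in\partial\Omega_t\cap U:\ V_n(t,x)<0,\ |p|^2>Q_-\text{ for some }p\in D_-u(t,x)\}.$$
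Here $V_n>0$ (resp. $V_n<0$) means that, for some $\eta>0$ and all $s<t$ near $t$, the ball $B_{\eta(t-s)}(x)$ lies outside (resp. inside) $\Omega_s$. The condition $p\in D_+u(t,x)$ means $u(t,y)\le p\cdot(y-x)+o(|y-x|)$ on $\overline{\Omega_t}$, and $p\in D_-u(t,x)$ means $u(t,y)\ge p\cdot(y-x)-o(|y-x|)$.

For scalar forcing they prove $\mathcal H^{d-1}(\Gamma^+)=0$ for upper semicontinuous energy solutions and $\mathcal H^{d-1}(\Gamma^-)=0$ for lower semicontinuous ones. They ask whether all energy solutions are minimizing movements solutions.

Later work treats special solutions under piecewise monotone forcing.

* For strongly star-shaped data, [FKP2] identifies the limit of (1) with the unique viscosity solution of the motion law and proves $C^{1,1/2-}$ regularity. It leaves open whether general energy solutions are monotone when $F$ is.
* **Collins and Feldman** [CF] remove the geometric hypothesis and allow $x$-dependent, piecewise strictly monotone $F$. They show that minimizing movements solutions are exactly the paths with $u(t)\in\mathcal M(\Omega_{t_j},F(t))$ on each interval of monotonicity $[t_j,t_{j+1}]$. They deduce $C^{1,1/2-}$ bounds for $d\le4$, depending on the number of these intervals.

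Collins and Feldman observe that changing values at jump times can give energy solutions outside this class. They leave open whether essentially different energy solutions exist [CF, §1.4]. To my knowledge, the almost-everywhere theorem of [FKP1] has remained the best result on the motion law of general energy solutions.

### 1.3 New results

Call $x\in\partial\Omega_t\cap U$ *advancing* if $x\notin\overline{\Omega_{s_k}}$ for some sequence $s_k\uparrow t$, and *receding* if $x\in\Omega_{s_k}$ for some sequence $s_k\uparrow t$. These conditions are implied by $V_n>0$ and $V_n<0$ respectively, but require no lower bound on the speed.

Let $d^*$ be the first dimension in which local minimizers of $\mathcal J$ can have singular free boundaries. Their free boundaries are analytic outside a closed set of dimension at most $d-d^*$, which is empty if $d<d^*$ (see [V]). One has $5\le d^*\le7$ [JS, DJ]. The preprint [O], which we do not use, gives $d^*=7$.

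**Theorem 1 (motion law everywhere).** *Let $F$ be scalar, $u$ any energy solution, and $t\in(0,T]$.*

*(a) There is $\delta>0$, depending only on $F,\sigma,t$, such that $u(t)\in\mathcal M(\Omega_s,F(t))$ for every $s\in[t-\delta,t]$.*

*(b) The function $u(t)$ minimizes $\mathcal J_{Q_+}$ in a ball around each advancing point and $\mathcal J_{Q_-}$ in a ball around each receding point. Moreover*
$$\Gamma^+(u,t)=\Gamma^-(u,t)=\emptyset.$$
*If $d<d^*$, the contact line is analytic near these points, and $|\nabla u(t)|^2=1\pm\mu_\pm$ holds there classically.*

To describe the global structure, let $r(t)$ be the least $s\in[0,t]$ with $\max_{[s,t]}F\le\sigma\min_{[s,t]}F$, and set
$$[m(t),M(t)]=F([r(t),t]).$$
By continuity of $F$,
$$\frac{M(t)}{m(t)}=\min\Big\{\sigma,\ \frac{\max_{[0,t]}F}{\min_{[0,t]}F}\Big\}.\tag{2}$$
This window grows until its ratio is $\sigma$ and is then dragged along by $F$, like the classical play operator [BS].

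Call a time interval $J$ *rising* if, for all $a\le b$ in $J$,
$$\Omega_a\subset\Omega_b\quad\text{and}\quad\Omega_b\in\mathcal M(\Omega_a,\max\nolimits_{[a,b]}F).$$
Call it *falling* if the same holds with $\supset$ and $\min$.

**Theorem 2 (structure and loss of memory).** *Let $F$ be scalar and $u$ any energy solution.*

*(a) The set $\Omega_t$ is $f$-stable for every $f\in[m(t),M(t)]$.*

*(b) If $F(t)>m(t)$, then $t$ has a rising neighbourhood in $[0,T]$. If $F(t)<M(t)$, it has a falling one. These neighbourhoods depend only on $F,\sigma,t$.*

*(c) Suppose $\max_{[0,t]}F\ge\sigma\min_{[0,t]}F$. Then $u(t)$ is a global minimizer, among functions with trace $F(t)$, of*
$$\mathcal J_{Q(t)},\qquad Q(t)=Q_+F(t)^2/M(t)^2.$$
*Unless $M(t)$ lies in a countable set depending only on $U$ and $\mu_+$, all energy solutions with forcing $F$ coincide at time $t$, whatever their initial states.*

By (b), once $F$ has changed at all, the contact line never advances at one point while receding at another. In case (c) with $d<d^*$, the whole contact line is analytic and has constant slope, however rough $\Omega_0$ is.

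**Theorem 3 (comparison, uniqueness, monotonicity).** *Here the forcings may depend on $x$.*

*(a) Let $u^1,u^2$ be energy solutions with forcings $F^1<F^2$ on $[0,T]\times\partial U$. If $\Omega^1_0\subset\Omega^2_0$, then $u^1(t)\le u^2(t)$ for all $t$.*

*(b) Fix $F$ and a set $X$ of finite measure. For all but countably many $\theta>0$, any two energy solutions with forcing $\theta F$ and initial states in $\mathcal M(X,\theta F(0))$ coincide except at countably many times.*

*(c) Suppose $F(s)\prec F(t)$ whenever $a\le s<t\le b$. Then every energy solution is nondecreasing on $(a,b]$, and*
$$u(t)\in\mathcal M(\Omega_s,F(t))\cap\mathcal M(\Omega_{a+},F(t))\qquad(a<s\le t\le b).$$
*The conclusions of Theorem 1(b) hold for $t\in(a,b]$. The symmetric statement holds for decreasing $F$.*

Here $\Omega_{a+}$ is the right limit in $L^1$. Every energy solution agrees, off a countable set of times, with a right-continuous one (Lemma 7). So (c) shows that, for piecewise strictly monotone forcing, the paths found in [CF] are all the energy solutions up to values at jump times. This answers the questions of [CF] and [FKP2] recalled above.

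The last result allows infinitely many changes of monotonicity.

**Corollary 4.** *Let $F$ be scalar. Suppose there are $0\le t_1<t_2\le T$ with $F=F(0)$ on $[0,t_1]$ and $F\ne F(0)$ on $(t_1,t_2]$.*

*(a) Every right-continuous energy solution solves (1) exactly along arbitrarily fine, not necessarily uniform, partitions. It is a minimizing movements solution.*

*(b) If $d\le4$, $0<\beta<\frac12$ and the initial contact line is $C^{1,\beta}$, then the contact line of every energy solution is $C^{1,\beta}$, uniformly in time.*

Theorems 1 and 2 do not need this hypothesis on $F$. We do not prove the motion law for $x$-dependent forcing that is not piecewise strictly monotone.

**Method.** The proof in [FKP1] tests (E) with a perturbation that needs a set of positive surface measure. We use instead that an energy solution solves (1) up to errors whose sum tends to zero, an idea found in Mielke and Rindler [MR]. Submodularity transfers each error, without amplification, to running unions and intersections of the wet sets (Proposition 8) and to two Lyapunov functionals (Proposition 10). The underlying min–max identity is used for exact minimizers in [FKP1, CF], and the lattice viewpoint goes back to Topkis [T].

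## 2. Reduction to sets

Sets are identified modulo null sets, and they converge if their indicator functions converge in $L^1$. A *collar* is a set $\{x\in U:\operatorname{dist}(x,\partial U)<\rho\}$ with $\rho>0$.

We use the following known facts [FKP1, §3.1], [CF, Lemma 2.3]. The set $\mathcal M(X,f)$ is nonempty by the direct method, and its elements are $f$-stable by the triangle inequality for $\operatorname{Diss}$. An $f$-stable profile $v$ is nonnegative, locally Lipschitz, harmonic in $\Omega(v)$, and satisfies $\mathcal J(v)\le C(1+\|f\|_{H^{1/2}}^2)$. It is positive on a collar depending only on $U$, $\mu_\pm$ and a positive lower bound for $f$.

Let $\mathcal A$ be the family of subsets of $U$ that have finite measure and contain a collar. It is closed under finite unions and intersections. For $A\in\mathcal A$ and $f\in H^{1/2}(\partial U)$ define
$$E(f,A)=\min\Big\{\int_U|\nabla v|^2:\ v\in H^1(U),\ v|_{\partial U}=f,\ v=0\text{ a.e. off }A\Big\}.$$
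The Poincaré inequality for functions supported on sets of bounded measure gives a unique minimizer $h(f,A)$. It is bounded and linear in $f$, nonnegative if $f\ge0$, and harmonic in any collar contained in $A$.

**Lemma 5.** *Let $f\le g$ be data and $A,B\in\mathcal A$.*

*(i) $E(f,A\cap B)+E(g,A\cup B)\le E(f,B)+E(g,A)$.*

*(ii) If $A\subset B$, then $h(f,A)\le h(g,B)$ and*
$$0\le E(f,A)-E(f,B)\le E(g,A)-E(g,B).\tag{3}$$
*If $f\prec g$ and the two differences are equal, then both vanish.*

*(iii) If $A_k\to A$ with $A_k\in\mathcal A$, and $f_k\to f$ in $H^{1/2}$, then $E(f,A)\le\liminf E(f_k,A_k)$. If also $E(f_k,A_k)\to E(f,A)$, then $h(f_k,A_k)\to h(f,A)$ in $H^1$.*

*Proof.* (i) Let $v=h(f,B)$ and $w=h(g,A)$. Then $v\wedge w$ and $v\vee w$ are admissible for the two terms on the left. Their Dirichlet energies have the same sum as those of $v$ and $w$.

(ii) The first inequality in (3) is clear, and the second is (i). If the second is an equality, uniqueness gives $v\vee w=h(g,B)$. Taking $f=g$, we obtain $h(g,A)\le h(g,B)$. Linearity gives $h(f,A)\le h(g,A)$.

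Now suppose $f\prec g$ and equality holds. By the strong maximum principle, $h(g,B)-v=h(g-f,B)$ is positive in a thin collar $N\subset A$. Since $v\vee w=h(g,B)$, we get $h(g,B)=w=h(g,A)$ in $N$. Let $\tilde g\in H^1(U)$ have trace $g$ and vanish off $N$. The Euler–Lagrange equations give
$$E(g,A)=\int\nabla h(g,A)\cdot\nabla\tilde g=\int\nabla h(g,B)\cdot\nabla\tilde g=E(g,B).$$

(iii) Along a subsequence of bounded energy, $h(f_k,A_k)$ is bounded in $H^1$. Any weak limit has trace $f$ and vanishes off $A$, which gives the inequality. If the energies converge to $E(f,A)$, the weak limit is $h(f,A)$ and the gradients converge strongly. The Poincaré inequality gives convergence in $H^1$. ∎

Put $q_X=Q_-\mathbf 1_X+Q_+\mathbf 1_{U\setminus X}$ and
$$G_{X,f}(A)=E(f,A)+\int_Aq_X=E(f,A)+|A|+\operatorname{Diss}(X,A)-\mu_-|X|.$$
Elements of $\mathcal M(X,f)$ are positive on a collar, and $q_X>0$. It follows that $v\mapsto\Omega(v)$ is a bijection from $\mathcal M(X,f)$ onto the minimizers of $G_{X,f}$ in $\mathcal A$, with inverse $A\mapsto h(f,A)$. By Lemma 5(i), $G=G_{X,f}$ is *submodular*:
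$$G(A\cap B)+G(A\cup B)\le G(A)+G(B).$$

Let $\Psi_f^\pm(A)=E(f,A)+Q_\pm|A|$. On subsets of $X$ we have $G_{X,f}=\Psi_f^-$. On supersets of $X$, the difference $G_{X,f}-\Psi_f^+$ is constant. With all sets in $\mathcal A$, write

* $A\in\operatorname{In}(f)$ if $\Psi_f^-(A)\le\Psi_f^-(B)$ for all $B\subset A$;
* $A\in\operatorname{Out}(f)$ if $\Psi_f^+(A)\le\Psi_f^+(B)$ for all $B\supset A$.

By submodularity, $A$ is $f$-stable if and only if $A\in\operatorname{In}(f)\cap\operatorname{Out}(f)$. By (3),
$$f\le g\quad\Longrightarrow\quad\operatorname{In}(f)\subset\operatorname{In}(g),\quad\operatorname{Out}(g)\subset\operatorname{Out}(f).\tag{4}$$

The next lemma records standard properties of one step of the scheme (compare [CF, §3]).

**Lemma 6.** *(i) If $X_1\subset X_2$, $f_1\prec f_2$ and $Y_i\in\mathcal M(X_i,f_i)$, then $Y_1\subset Y_2$.*

*(ii) Let $Y_k\in\mathcal M(X_k,f_k)$. Suppose $X_k\to X$, $Y_k\to Y$, and $f_k$ tends to a datum $f$ uniformly and in $H^{1/2}$. Then $Y\in\mathcal M(X,f)$ and $h(f_k,Y_k)\to h(f,Y)$ in $H^1$.*

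*Proof.* (i) Use in turn the minimality of $Y_1$, (3), submodularity, and the minimality of $Y_2$:
$$\begin{aligned}\int_{Y_1\setminus Y_2}q_{X_1}&\le E(f_1,Y_1\cap Y_2)-E(f_1,Y_1)\le E(f_2,Y_1\cap Y_2)-E(f_2,Y_1)\\&\le E(f_2,Y_2)-E(f_2,Y_1\cup Y_2)\le\int_{Y_1\setminus Y_2}q_{X_2}.\end{aligned}$$
Since $q_{X_2}\le q_{X_1}$, all terms are equal. By Lemma 5(ii) they vanish.

(ii) The $Y_k$ contain a common collar, so $Y\in\mathcal A$. For every $A\in\mathcal A$,
$$G_{X,f}(Y)\le\liminf G_{X_k,f_k}(Y_k)\le\limsup G_{X_k,f_k}(Y_k)\le G_{X,f}(A).$$
Thus $Y$ is a minimizer. Taking $A=Y$ shows that the energies converge, and Lemma 5(iii) applies. ∎

## 3. Localizing the energy inequality

In this section $u$ is an energy solution for a general forcing. For $s\le t$ define the *defect*
$$e(s,t)=G_{\Omega_s,F(s)}(\Omega_t)-\min G_{\Omega_s,F(s)}\ge0.$$
Part (i) of the next lemma is essentially in [FKP1, §3].

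**Lemma 7.** *(i) The map $t\mapsto\mathbf 1_{\Omega_t}$ has bounded variation in $L^1$. The one-sided limits $\Omega_{t\pm}$ are $F(t)$-stable, and $u(t\pm)=h(F(t),\Omega_{t\pm})$ exist in $H^1$. Thus $u$ is continuous off a countable set, and its right-continuous version is an energy solution. For $0<t<T$,*
$$\Omega_{t-}\cap\Omega_{t+}\subset\Omega_t\subset\Omega_{t-}\cup\Omega_{t+}.\tag{5}$$

*(ii) For partitions $(\tau_i)$ of any interval $[s,t]$, the sum $\sum_ie(\tau_i,\tau_{i+1})$ tends to zero with the mesh.*

*Proof.* All $\Omega_t$ contain a fixed collar $N$, and $u$ is bounded in $H^1$. Let $R:H^{1/2}(\partial U)\to H^1(U)$ be a bounded linear extension operator whose values vanish off $N$. Then
$$\langle\partial_nu(\tau),\dot F(\tau)\rangle=\int_U\nabla u(\tau)\cdot\nabla R\dot F(\tau).$$

(i) Summing (E) over a partition bounds the variation. Lemma 6(ii) gives the statements about one-sided limits, and (E) passes to these limits.

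For (5), write $X,Y,Z$ for $\Omega_{t-},\Omega_t,\Omega_{t+}$, and let $\Phi(A)=E(F(t),A)+|A|$. By (E) and the stability of $X$,
$$\Phi(Z)+\operatorname{Diss}(Y,Z)+\operatorname{Diss}(X,Y)\le\Phi(X)\le\Phi(Z)+\operatorname{Diss}(X,Z).$$
Now use the identity
$$\operatorname{Diss}(X,Y)+\operatorname{Diss}(Y,Z)-\operatorname{Diss}(X,Z)=(\mu_++\mu_-)\big(|Y\setminus(X\cup Z)|+|(X\cap Z)\setminus Y|\big).$$

(ii) For $a<b$, (S) gives
$$e(a,b)=E(F(a),\Omega_b)+|\Omega_b|+\operatorname{Diss}(\Omega_a,\Omega_b)-\mathcal J(u(a)).$$
The function $u(b)-R(F(b)-F(a))$ is admissible for $E(F(a),\Omega_b)$. Expanding its energy and using (E), we get
$$\begin{aligned}e(a,b)&\le2\int_a^b\!\!\int_U\nabla(u(\tau)-u(b))\cdot\nabla R\dot F(\tau)\,dx\,d\tau+\|\nabla R(F(b)-F(a))\|_{L^2}^2\\&\le C\int_a^b\big(\|u(\tau)-u(b)\|_{H^1}+\|F(b)-F(a)\|_{H^{1/2}}\big)\|\dot F(\tau)\|_{H^{1/2}}\,d\tau.\end{aligned}$$
Sum over the intervals $[a,b]$ of the partition. The bracket is bounded, and it tends to zero with the mesh at every continuity time $\tau$. Dominated convergence finishes the proof. ∎

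Given $s<t$, choose a countable dense set $S\subset[s,t]$ containing $s$, $t$ and all jump times in $[s,t]$. Put
$$W_{s,t}=\bigcup_{\tau\in S}\Omega_\tau,\qquad V_{s,t}=\bigcap_{\tau\in S}\Omega_\tau.$$
The measure $|W_{s,t}\setminus V_{s,t}|$ is at most the variation of $\mathbf 1_\Omega$ on $[s,t]$. Both sets lie in $\mathcal A$, and $V_{s,t}\subset\Omega_\tau\subset W_{s,t}$ for every $\tau\in[s,t]$.

**Proposition 8.** *Let $A\in\mathcal A$ and let $g$ be a datum.*

*(a) If $F\le g$ on $[s,t]$ and $A\supset\Omega_s$, then $\Psi_g^+(A\cup W_{s,t})\le\Psi_g^+(A)$.*

*(b) If $F\ge g$ on $[s,t]$ and $A\subset\Omega_s$, then $\Psi_g^-(A\cap V_{s,t})\le\Psi_g^-(A)$.*

*Proof.* Take a partition $s=\tau_0<\dots<\tau_k=t$ with points in $S$. Write $X_i=\Omega_{\tau_i}$, $f_i=F(\tau_i)$, $G_i=G_{X_i,f_i}$ and $e_i=e(\tau_i,\tau_{i+1})$. For any $Z\in\mathcal A$, submodularity gives
$$G_i(Z\cup X_{i+1})+G_i(Z\cap X_{i+1})\le G_i(Z)+\min G_i+e_i.$$
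Each term on the left is at least $\min G_i$. Hence
$$G_i(Z\cup X_{i+1})\le G_i(Z)+e_i,\qquad G_i(Z\cap X_{i+1})\le G_i(Z)+e_i.\tag{6}$$

For (a), let $A_i=A\cup X_0\cup\dots\cup X_i$. Since $A_i\supset X_i$, (6) with $Z=A_i$ and then (3) give
$$Q_+|A_{i+1}\setminus A_i|\le E(f_i,A_i)-E(f_i,A_{i+1})+e_i\le E(g,A_i)-E(g,A_{i+1})+e_i.$$
For (b), let $A_i=A\cap X_0\cap\dots\cap X_i$. Since $A_i\subset X_i$, (3) and (6) give
$$E(g,A_{i+1})-E(g,A_i)\le E(f_i,A_{i+1})-E(f_i,A_i)\le Q_-|A_i\setminus A_{i+1}|+e_i.$$

In both cases $A_0=A$, and summation yields $\Psi_g^\pm(A_k)\le\Psi_g^\pm(A)+\sum e_i$. Let the partitions increase to $S$. Then $A_k$ converges to $A\cup W_{s,t}$ or $A\cap V_{s,t}$ respectively. Apply Lemmas 5(iii) and 7(ii). ∎

**Corollary 9.** *Let $f,g$ be data.*

*(a) (Barriers.) If $\Omega_s\subset A\in\operatorname{Out}(g)$ and $F\le f\prec g$ on $[s,t]$, then $\Omega_t\subset A$. If $\Omega_s\supset A\in\operatorname{In}(g)$ and $F\ge f\succ g$ on $[s,t]$, then $\Omega_t\supset A$.*

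*(b) (Exact steps.) We have $\Omega_t\in\mathcal M(\Omega_s,g)$ in each of the following cases:*

* *$\Omega$ is nondecreasing on $[s,t]$, $F\le g$ there, and $\Omega_t\in\operatorname{Out}(g)$;*
* *$\Omega$ is nonincreasing on $[s,t]$, $F\ge g$ there, and $\Omega_t\in\operatorname{In}(g)$.*

*Proof.* (a) In the first case let $B=A\cup W_{s,t}$. Proposition 8(a), (3) and $A\in\operatorname{Out}(g)$ give
$$Q_+|B\setminus A|\le E(f,A)-E(f,B)\le E(g,A)-E(g,B)\le Q_+|B\setminus A|.$$
In the second case, with $B=A\cap V_{s,t}$, we likewise get
$$Q_-|A\setminus B|\le E(g,B)-E(g,A)\le E(f,B)-E(f,A)\le Q_-|A\setminus B|.$$
In both cases Lemma 5(ii) forces $B=A$.

(b) Let $G=G_{\Omega_s,g}$ and $A\in\mathcal A$. In the first case, (4) gives $\Omega_s\in\operatorname{In}(g)$, so $G(A\cap\Omega_s)\ge G(\Omega_s)$. Use submodularity, then Proposition 8(a) with $W_{s,t}=\Omega_t$, and then $\Omega_t\in\operatorname{Out}(g)$:
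$$G(A)\ge G(A\cup\Omega_s)\ge G(A\cup\Omega_t)\ge G(\Omega_t).$$
In the second case $\Omega_s\in\operatorname{Out}(g)$ and $V_{s,t}=\Omega_t$. The same three steps give
$$G(A)\ge G(A\cap\Omega_s)\ge G(A\cap\Omega_t)\ge G(\Omega_t).\qquad∎$$

## 4. Scalar forcing

In this section $F$ is scalar, so $E(f,A)=f^2E(1,A)$. We first show that the wet set stays stable for earlier values of the forcing, even while it moves.

**Proposition 10.** *Let $s\le t$ and $f=F(s)$. If $F\le\sigma f$ on $[s,t]$, then $\Omega_t\in\operatorname{In}(f)$. If $F\ge f/\sigma$ on $[s,t]$, then $\Omega_t\in\operatorname{Out}(f)$.*

*Proof.* Fix $q>0$. Let $L(A)=E(1,A)+q|A|$, which is submodular, and define on $\mathcal A$
$$\Lambda^-(X)=L(X)-\inf_{Z\subset X}L(Z),\qquad\Lambda^+(X)=L(X)-\inf_{Z\supset X}L(Z).$$
Both are nonnegative. We claim that
$$Q_-\le qF^2\le Q_+\text{ on }[s,t]\quad\Longrightarrow\quad\Lambda^\pm(\Omega_t)\le\Lambda^\pm(\Omega_s).\tag{7}$$

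Take $a<b$ in $[s,t]$. Put $X=\Omega_a$, $Y=\Omega_b$, $\phi=F(a)$ and $\varepsilon=e(a,b)/\phi^2$. Then $G_{X,\phi}=\phi^2L+P$, where
$$P(A)=(Q_--q\phi^2)|A\cap X|+(Q_+-q\phi^2)|A\setminus X|.$$
The first coefficient is nonpositive and the second is nonnegative. So $P(A)\le P(Y)$ whenever $X\cap Y\subset A\subset X\cup Y$. Since $G_{X,\phi}(Y)\le G_{X,\phi}(A)+e(a,b)$, we obtain
$$L(Y)\le L(A)+\varepsilon\qquad\text{whenever }X\cap Y\subset A\subset X\cup Y.$$

For $Z\subset Y$, take $A=Z\cup X$:
$$L(Y)-\varepsilon\le L(Z\cup X)\le L(Z)+L(X)-L(Z\cap X)\le L(Z)+\Lambda^-(X).$$
For $Z\supset Y$, take $A=Z\cap X$:
$$L(Y)-\varepsilon\le L(Z\cap X)\le L(Z)+L(X)-L(Z\cup X)\le L(Z)+\Lambda^+(X).$$
Hence $\Lambda^\pm(Y)\le\Lambda^\pm(X)+\varepsilon$. Summing over partitions and using Lemma 7(ii) proves (7).

Now suppose $F\le\sigma f$ on $[s,t]$. If $F(t)\le f$, then (S) and (4) give $\Omega_t\in\operatorname{In}(f)$. Otherwise replace $s$ by the last time in $[s,t]$ at which $F=f$. Then $f\le F\le\sigma f$ on $[s,t]$, so (7) applies with $q=Q_-/f^2$. For this $q$ we have $f^2L=\Psi_f^-$, and (S) gives $\Lambda^-(\Omega_s)=0$. Thus $\Lambda^-(\Omega_t)=0$, that is, $\Omega_t\in\operatorname{In}(f)$.

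For the second assertion, reduce in the same way to $f/\sigma\le F\le f$. Then use $\Lambda^+$ with $q=Q_+/f^2$. ∎

**Lemma 11.** *Let $f=F(s)$ and let $J\subset(s,T]$ be a compact interval. If $F\le\sigma f$ on $[s,\max J]$ and $F>f$ on $J$, then $J$ is rising. If $F\ge f/\sigma$ on $[s,\max J]$ and $F<f$ on $J$, then $J$ is falling.*

*Proof.* Consider the first case, and let $a<b$ in $J$. Proposition 10 gives $\Omega_a\in\operatorname{In}(f)$. Since $\min_JF>f$, Corollary 9(a) with $A=\Omega_a$ gives $\Omega_a\subset\Omega_b$.

Let $g=\max_{[a,b]}F$, attained at $c$. On $[c,b]$ we have $F>f\ge g/\sigma$, so Proposition 10 gives $\Omega_b\in\operatorname{Out}(g)$. Corollary 9(b) then gives $\Omega_b\in\mathcal M(\Omega_a,g)$.

The second case follows from the other halves of the same statements, with $g=\min_{[a,b]}F$. ∎

### Proof of Theorem 2

(a) Any $f\in[m(t),M(t)]$ equals $F(s)$ for some $s\in[r(t),t]$, and $f/\sigma\le F\le\sigma f$ on $[s,t]$. By Proposition 10, $\Omega_t\in\operatorname{In}(f)\cap\operatorname{Out}(f)$.

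(b) Suppose $F(t)>m(t)$. Choose $f\in(m(t),F(t))$ and $s\in[r(t),t)$ with $F(s)=f$. On $[s,t]$ we have $F\le M(t)\le\sigma m(t)<\sigma f$. By continuity there is a compact interval $J\subset(s,T]$, a neighbourhood of $t$ in $[0,T]$, on which $f<F<\sigma f$. By Lemma 11 it is rising. If $F(t)<M(t)$, argue symmetrically with $f\in(F(t),M(t))$.

(c) Write $m=m(t)$ and $M=M(t)$. By (2), $M=\sigma m$, and therefore $\Psi_M^+=\sigma^2\Psi_m^-$. By (a), $\Omega_t$ minimizes $\Psi_M^+$ both among its subsets and among its supersets. So for every $A\in\mathcal A$,
$$\Psi_M^+(A)\ge\Psi_M^+(A\cap\Omega_t)+\Psi_M^+(A\cup\Omega_t)-\Psi_M^+(\Omega_t)\ge\Psi_M^+(\Omega_t).$$
Thus $\Omega_t\in\mathcal M(\emptyset,M)$. Equivalently, $(M/F(t))\,u(t)$ minimizes $\mathcal J_{Q_+}$ with trace $M$. Rescaling gives the first assertion.

For each constant $f$ such that $\mathcal M(\emptyset,f)$ has two distinct elements $A,A'$, consider the nonempty interval $(|A\cap A'|,|A\cup A'|)$. By Lemma 6(i), intervals for different $f$ are disjoint. Hence there are only countably many such $f$. ∎

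### Proof of Theorem 1

(a) If $F$ is constant on $[0,t]$, then (E) and (S) show directly that $u(t)\in\mathcal M(\Omega_s,F(t))$ for all $s\le t$.

Otherwise $m(t)<M(t)$ by (2), and in particular $r(t)<t$. We apply Theorem 2(b).

* If $F(t)=M(t)$, then $t$ has a rising neighbourhood, and $\max_{[s,t]}F=F(t)$ for $s\in[r(t),t]$.
* If $F(t)=m(t)$, then $t$ has a falling neighbourhood, and $\min_{[s,t]}F=F(t)$ for $s\in[r(t),t]$.
* If $m(t)<F(t)<M(t)$, then $t$ has a neighbourhood that is both rising and falling. The wet set is constant there, and (S) applies.

In each case (a) follows.

(b) Let $x$ be advancing. There are $s\in[t-\delta,t)$ and a ball $B\subset U$ centred at $x$ with $B\cap\Omega_s=\emptyset$. By (a), $u(t)$ minimizes
$$\int_U|\nabla v|^2+q_{\Omega_s}\mathbf 1_{\{v>0\}},$$
and $q_{\Omega_s}=Q_+$ on $B$. So $u(t)$ minimizes $\mathcal J_{Q_+}$ in $B$. If $x$ is receding, choose $B\subset\Omega_s$, where $q_{\Omega_s}=Q_-$. The regularity assertion is now the classical one for local minimizers.

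Any blow-up $u_0$ of $u(t)$ at $x$ is a nonzero local minimizer of the same $\mathcal J_{Q_\pm}$ in $\mathbb R^d$, with $0\in\partial\Omega(u_0)$ [V, Proposition 6.2]. It satisfies $|\nabla u_0|^2=Q_\pm$ on its free boundary in the viscosity sense [V, Proposition 7.1].

If $x$ is advancing and $p\in D_+u(t,x)$, then $(p\cdot y)_+$ touches $u_0$ from above at $0$, so $|p|^2\ge Q_+$. If $x$ is receding and $p\in D_-u(t,x)$, then $p\cdot y$ touches $u_0$ from below at $0$, so $|p|^2\le Q_-$. Hence $\Gamma^\pm(u,t)=\emptyset$. ∎

## 5. Proof of Theorem 3

(a) Choose $\varepsilon>0$ with $F^2\ge F^1+4\varepsilon$. Divide $[0,T]$ into finitely many intervals $[s,t]$ on which $|F^1-F^1(s)|\le\varepsilon$. By induction and Lemma 5(ii), it suffices to propagate the inclusion $\Omega^1_s\subset\Omega^2_s$ across one such interval.

Let $g=F^1(s)+2\varepsilon$. Then $F^1\le g-\varepsilon$ and $F^2\ge g+\varepsilon$ on $[s,t]$. Pick $A\in\mathcal M(\Omega_s^1,g)$. By (S) and two applications of Lemma 6(i),
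$$\Omega_s^1\subset A\subset\Omega_s^2.$$
The set $A$ is $g$-stable, so it is a barrier for both solutions. Corollary 9(a) gives $\Omega_\tau^1\subset A\subset\Omega_\tau^2$ for all $\tau\in[s,t]$.

(b) We use the counting argument familiar from generic uniqueness for static problems, as in [FY]. Solutions belonging to different values of $\theta$ are ordered at time $0$ by Lemma 6(i), and hence at all times by (a). For two solutions $\Omega,\Omega'$ with the same $\theta$, consider the interval
$$\Big(\int_0^T|\Omega_t\cap\Omega'_t|\,dt,\ \int_0^T|\Omega_t\cup\Omega'_t|\,dt\Big).$$
Intervals for different $\theta$ are disjoint. So for all but countably many $\theta$, every such interval is empty. For these $\theta$, any two solutions agree at almost every time, and hence at every time when both are continuous.

(c) First let $s\in(a,b)$ be a continuity time, and let $s<s'<t\le b$. Put $V=V_{s,s'}$. Proposition 8(b) gives
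$$\Psi_{F(s)}^-(V)\le\Psi_{F(s)}^-(\Omega_s).$$
Since $V\subset\Omega_s\in\operatorname{In}(F(s))$, it follows that $V\in\operatorname{In}(F(s))$. Also $V\subset\Omega_{s'}$, and $F\ge F(s')\succ F(s)$ on $[s',t]$. Corollary 9(a) gives $V\subset\Omega_t$.

The measure $|\Omega_s\setminus V|$ is bounded by the variation on $[s,s']$, which tends to zero as $s'\downarrow s$. Therefore $\Omega_s\subset\Omega_t$.

For arbitrary $s\in(a,b)$ and $t\in(s,b]$, approximation by continuity times gives $\Omega_{s-}\cup\Omega_{s+}\subset\Omega_t$. Then (5) gives $\Omega_s\subset\Omega_t$, and Lemma 5(ii) gives $u(s)\le u(t)$.

Corollary 9(b) with $g=F(t)$ now yields $u(t)\in\mathcal M(\Omega_s,F(t))$. Letting $s\downarrow a$ and using Lemma 6(ii), we get $u(t)\in\mathcal M(\Omega_{a+},F(t))$. The proof of Theorem 1(b) used only the first of these relations, so it applies here.

For decreasing $F$, replace $V_{s,s'}$, $\Psi^-$ and $\operatorname{In}$ by $W_{s,s'}$, $\Psi^+$ and $\operatorname{Out}$, and use the first inclusion in (5). ∎

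## 6. Proof of Corollary 4

Decrease $t_2$ so that $\max_{[t_1,t_2]}F\le\sigma\min_{[t_1,t_2]}F$. The function $F-F(0)$ has constant sign on $(t_1,t_2]$. By Lemma 11 with $s=t_1$, this interval is rising or falling. By Lemma 6(ii), so is $[t_1,t_2]$, provided $\Omega_{t_1}$ is replaced by $\Omega_{t_1+}$.

For $t\ge t_2$ we have $m(t)<M(t)$. Theorem 2(b) and compactness give a subdivision $t_1<t_2<\dots<t_N=T$, depending only on $F$ and $\sigma$, into rising and falling intervals. We may assume $\max F\le\sigma\min F$ on each of them. On $[0,t_1]$, (S) and (E) give $\Omega_b\in\mathcal M(\Omega_a,F(0))$ for all $a\le b$.

(a) Let $u$ be right-continuous, and take any partition containing all the $t_j$. Its steps inside $[0,t_1]$ already satisfy (1). Let $[a,b]$ be a step inside a rising interval, and let $c$ be the last maximum point of $F$ in $[a,b]$. Then
$$\Omega_c\in\mathcal M(\Omega_a,F(c)).$$
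For $\tau\in(c,b]$ we have $r(\tau)\le c$, and so $F(\tau)<F(c)\le M(\tau)$. By Theorem 2(b), $\Omega$ is locally nonincreasing on $(c,b]$. It is also nondecreasing there, and therefore constant. Right-continuity gives $\Omega_b=\Omega_c$, so (S) gives
$$\Omega_b\in\mathcal M(\Omega_c,F(b)).$$
In falling intervals use the last minimum point. After inserting at most one point in each step, $u$ therefore solves (1) exactly.

Apply this to partitions whose mesh tends to zero and which eventually contain each jump time. The interpolants converge to $u(t)$ in $H^1$ for every $t$.

(b) We use the following result [CF, Theorem 2.4 and Corollary 2.5], which rests on [CS, FV]. Let $d\le4$ and $0<\beta<\frac12$. Let $v_0$ be a stable profile that is $C^{1,\beta}$ up to its $C^{1,\beta}$ free boundary, and let $v\in\mathcal M(\Omega(v_0),g)$ satisfy $v\ge v_0$ or $v\le v_0$. Then $v$ has the same regularity, with bounds depending on those for $v_0$ and on $\|v\|_\infty$. The profile $u(0)$ has this regularity by Schauder estimates. So it suffices to reach each $\Omega_t$ from $\Omega_0$ in a bounded number of such ordered steps.

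Let $Y=\Omega_t$ with $t\le t_1$, or $Y=\Omega_{t_1+}$. By (S) and (E), $Y\in\mathcal M(\Omega_0,F(0))$. By submodularity, $Z=\Omega_0\cup Y$ is also a minimizer, and hence $F(0)$-stable. Since
$$\operatorname{Diss}(\Omega_0,Y)=\operatorname{Diss}(\Omega_0,Z)+\operatorname{Diss}(Z,Y),$$
we have $G_{Z,F(0)}(Y)=G_{Z,F(0)}(Z)$, so $Y\in\mathcal M(Z,F(0))$. Thus $Y$ is reached in two ordered steps.

Each rising or falling interval needs one further step, in which the profiles are ordered by Lemma 5(ii). Hence at most $N+1$ steps are needed, all with data in $[\min F,\max F]$. ∎
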